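\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\ok}{\mathcal O_K}
\newcommand{\OF}{\mathcal O_F}
\newcommand{\uk}{\mathcal O_K^*}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\pl}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[Units of CM fields and primitive ideals]{Invariant sets for units of CM fields and primitive ideals of C*-algebras arising from number fields}
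\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laca and Warren studied the equilibrium states of the Toeplitz algebra of a number field $K$ through the action of the units $\uk$ on the duals $\hat J$ of integral ideals. For fields of unit rank at least $2$ that are not CM, they determined the closed invariant sets and the primitive ideal space of $C^*(J\rtimes\uk)$. We remove the hypothesis that $K$ is not CM. For CM fields of degree at least $8$ the invariant sets can be read off from a theorem of Lindenstrauss and Wang. In degree $6$ the conclusion of that theorem is known to fail, and our main result is a complete classification in this case. The proper orbit closures correspond to the points, the lines and the triangles of $K$, viewed as a plane over its real cubic subfield, and every closed invariant set is a finite union of orbit closures. The proof combines positive entropy measure rigidity with linear forms in logarithms, and it is unconditional. As an application we compute the primitive ideal space for every number field of unit rank at least $2$, and we identify the primitive ideals that come from extremal equilibrium states.
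\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, $\ok$ its ring of integers and $\uk$ its group of units. For a nonzero ideal $J\subseteq\ok$, multiplication by units induces an action on the torus $\hat J$, and
\[
C^*(J\rtimes\uk)\cong C(\hat J)\rtimes\uk .
\]
These algebras govern the low temperature equilibrium of the Toeplitz algebra $\mathfrak T[\ok]$ of the affine monoid of $\ok$. Indeed, Cuntz, Deninger and Laca proved that for $\beta>2$ the KMS$_\beta$ states of $\mathfrak T[\ok]$ correspond to the tracial states of $\bigoplus_J C^*(J\rtimes \uk)$, where $J$ runs through representatives of the ideal classes \cite[Theorem 7.3]{CDL}.

Laca and Warren \cite{LaW} parametrized the extremal traces by ergodic measures on $\hat J$ and characters of their isotropy groups. When the unit rank is at least $2$, listing the measures is a version of Furstenberg's $\times2\times3$ problem, which is open. Their unconditional classification results in higher rank are topological. Using Berend's theorem \cite{B}, they showed that all proper closed invariant subsets of $\hat J$ are finite exactly when $K$ has unit rank at least $2$ and is not a CM field, and for these fields they computed the primitive ideal space \cite[Theorems 4.3 and 5.2]{LaW}. For CM fields they noted that invariant subtori give additional states \cite[Theorem 4.11]{LaW}, but they gave no classification. Our purpose is to treat all fields of unit rank at least $2$.

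The closest earlier work is that of Lindenstrauss and Wang \cite{LiW}. If $K$ is a CM field with maximal real subfield $F$, then up to finite index and isogeny the action on $\hat J$ is the diagonal action of the units of $F$ on the square of a torus. They proved that the orbit closures of such an action are homogeneous when the rank is at least $3$, and this covers CM fields of degree at least $8$. In rank $2$ they constructed an orbit closure that is not homogeneous, in the spirit of examples of Maucourant \cite{Mau}. Rank $2$ is the case of sextic CM fields, such as $\Q(\zeta_7)$ and $\Q(\zeta_9)$, and we know of no earlier classification of the orbit closures there. For the state of the topological problem for reducible actions, see the remarks after \cite[Theorem 1.3]{EL} and the discussion around \cite[Conjecture 5]{Lin}.

In Section \ref{sec:action} we state our main result, Theorem \ref{thm:main}. A CM field $K$ is a plane over $F$. Its points give the finite orbits in $\hat J$, and its affine lines give the invariant finite unions of translated subtori. When $K$ is sextic, a triangle with vertices $q_1,q_2,q_3\in K$ gives the point $(\sigma_1(q_1),\sigma_2(q_2),\sigma_3(q_3))$ of $K\otimes\R=\C^3$, whose orbit accumulates only on the sets given by the three sides. This is the construction of \cite{LiW}. We prove that there are no other proper orbit closures, and that every closed invariant set is a finite union of orbit closures. The section ends with the short deduction of the case of degree at least $8$ from \cite{LiW}.

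The sextic case takes up the next two sections, which do not involve operator algebras. In Section \ref{sec:dim} we show that a proper closed invariant set has box dimension zero away from the translated subtori it contains. Here we use the measure rigidity theorem of Einsiedler and Lindenstrauss \cite{EL}. In Section \ref{sec:baker} we use this bound, together with Baker's theory, to control how an orbit passes from the neighbourhood of one subtorus to that of another, and we find that a triangle is the only possible pattern.

In Section \ref{sec:prim} we compute the primitive ideal space of $C^*(J\rtimes\uk)$ for every field of unit rank at least $2$, Theorem \ref{thm:prim}. The longest chain of primitive ideals has two terms for non-CM fields, three for CM fields of degree at least $8$, and four for sextic CM fields. In Theorem \ref{thm:kms} we determine the supports of the measures, and the kernels of the traces, that come from extremal KMS states of CM fields. We do not settle the generalized Furstenberg conjecture, but we record that the expected list of extremal states for a CM field is complete if and only if the conjecture holds for its real subfield.

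\section{The action of units for CM fields}\label{sec:action}

Until the end of Section \ref{sec:baker}, $K$ is a CM field of degree $2d\ge6$ with maximal real subfield $F$. We write $G=\uk$ and fix a finite index subgroup $U$ of the totally positive units of $F$. Then $U\cong\Z^{d-1}$ has finite index in $G$. Choose embeddings $\sigma_1,\dots,\sigma_d\colon K\to\C$ that extend the real embeddings of $F$. They identify $K\otimes\R$ with $\C^d$ and $F\otimes\R$ with $\R^d$, with coordinatewise multiplication, and we write $x_i=\sigma_i(x)$ for $x\in K$. The trace form identifies $\hat J$ with
\[
Y=\C^d/\Lambda
\]
for a fractional ideal $\Lambda$ of $K$, and $G$ acts by multiplication. Let $\pi\colon\C^d\to Y$ be the quotient map, and put $X=\R^d/\OF$. We write $|z|=\max_i|z_i|$, and $\|\cdot\|$ for the resulting distance to $0$ in $Y$ or in $X$. The torsion points of $Y$ are those of $\pi(K)$. All other points have trivial isotropy, because $g-1$ has finite kernel for $g\neq1$.

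A \emph{line} is a set $\ell=q+\kappa F$ with $q\in K$ and $\kappa\in K\setminus\{0\}$. It determines the \emph{rational coset} $T_\ell=\pi(q+\kappa\R^d)$ of the $d$-dimensional subtorus $L_\kappa=\pi(\kappa\R^d)$. A \emph{projection} is a nonzero $F$-linear map $p\colon K\to F$ with $p(\Lambda)\subseteq\OF$. It extends to a map $\C^d\to\R^d$ for which $p(z)_i$ depends only on $z_i$, and it induces a $U$-equivariant surjection $p\colon Y\to X$. The kernel of this surjection, $\ker p$, is a finite union of rational cosets. Any finitely many rational cosets of the same $L_\kappa$ lie in the kernel of one projection.

\begin{definition}
Suppose $d=3$. A \emph{triangle} is an ordered triple $(q_1,q_2,q_3)$ of elements of $K$ that do not lie on a line. Its \emph{side} $\ell_i$ is the line through the two vertices other than $q_i$. The associated \emph{triangular point} is
$\pi\big(\sigma_1(q_1),\sigma_2(q_2),\sigma_3(q_3)\big)\in Y$.
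\end{definition}

\begin{theorem}\label{thm:main}
Let $K$ be a CM field of degree $2d\geq6$, let $J$ be a nonzero ideal of $\ok$, and let $y\in Y=\hat J$. The closure of the orbit of $y$ under $G=\uk$ is
\begin{enumerate}
\item the finite set $Gy$, if $y$ is a torsion point;
\item the finite union of rational cosets $GT_\ell$, if $y$ is a nontorsion point of $T_\ell$;
\item the disjoint union of $G(T_{\ell_1}\cup T_{\ell_2}\cup T_{\ell_3})$ and the set of isolated points $Gy$, if $d=3$ and $y$ is the triangular point of a triangle with sides $\ell_1,\ell_2,\ell_3$;
\item all of $Y$, in every other case.
\end{enumerate}
Every closed $G$-invariant subset of $Y$ is a finite union of orbit closures.
\end{theorem}

The substance of the theorem is the following statement.

\begin{proposition}\label{prop:key}
Every proper closed $U$-invariant subset of $Y$ is contained in the union of finitely many rational cosets and, if $d=3$, finitely many $U$-orbits of triangular points.
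\end{proposition}

We shall use four known facts. In them $U'$ is any finite index subgroup of $U$, and $\mathfrak b$ is a fractional ideal of $F$. Note that $X$, $L_\kappa$ and $Y/L_\kappa$ all have the form $\R^d/\mathfrak b$.
\begin{itemize}
\item[(F1)] Some $u\in U'$ satisfies $\Q(u^k)=F$ for all $k\ge1$ \cite[Proposition 4.5]{LaW}. Hence the $U'$-invariant subtori of $Y$ are $0$, $Y$ and the $L_\kappa$. Haar measure on $Y$ and on $\R^d/\mathfrak b$ is $U'$-ergodic, so proper closed invariant sets are null.
\item[(F2)] A nontrivial character of $\R^d/\mathfrak b$ is given by a nonzero element of $F$, so it is nontrivial on each coordinate axis. In particular each half-axis is dense in $\R^d/\mathfrak b$.
\item[(F3)] (Berend \cite{B}.) A proper closed $U'$-invariant subset of $\R^d/\mathfrak b$ is a finite set of torsion points.
\item[(F4)] Let $d=3$, let $i\ne k$, and let $I\subset\R$ be a bounded interval. The number of $u\in U'$ with $\log u_i\in I$ and $0\le\log u_k\le T$ is $(c|I|+o(1))T$ as $T\to\infty$, where $c=c(U')>0$. This is Weyl's equidistribution theorem, since $\log U'$ is a planar lattice on which each coordinate is injective.
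\end{itemize}

The next two lemmas are essentially in \cite{LiW}. We include proofs in our notation.

\begin{lemma}\label{lem:cosets}
A proper closed $U$-invariant set $A\subset Y$ contains only finitely many translates of the subtori $L_\kappa$, and all of them are rational cosets.
\end{lemma}

\begin{proof}
The translates of a given $L_\kappa$ that lie in $A$ form a proper closed invariant subset of $Y/L_\kappa$. By (F3) they are rational and finite in number. A nontrivial character of $Y$ is trivial on at most one of the subtori $L_\kappa$, because any two of them generate $Y$. Thus Haar measures on translates of infinitely many different $L_\kappa$ converge to Haar measure on $Y$, and they cannot all be supported in $A$.
\end{proof}

\begin{lemma}\label{lem:triangle}
The orbit closure of a triangular point is as stated in Theorem \ref{thm:main}(3).
\end{lemma}

\begin{proof}
Let $z=(\sigma_1(q_1),\sigma_2(q_2),\sigma_3(q_3))$ and $y=\pi(z)$. If $y$ were on a rational coset, we would have $z\in q+\kappa\R^3$ for some $q,\kappa\in K$ with $\kappa\ne0$. Then $\sigma_i((q_i-q)/\kappa)$ would be real, so $q_i\in q+\kappa F$ for all $i$. This is excluded, so $Gy$ meets no rational coset.

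The closure of $\ell_i$ in $\C^3$ is a product of three real lines and contains the two vertices other than $q_i$. It therefore contains a point that differs from $z$ only in the $i$th coordinate. Hence $\dist(uy,UT_{\ell_i})=O(u_i)$ for $u\in U$. Since $\min_iu_i\to0$ as $u\to\infty$ in $U$, all accumulation points of $Gy$ lie in $\bigcup_iGT_{\ell_i}$.

Conversely, let $\lambda>0$. By (F4) there is a sequence of elements $u\in U$ that fix $\pi(q_2)$ and satisfy $u_1\to\lambda$ and $u_3\to0$. Along it, $uy\to\pi(q_2+(q_1-q_2)(\lambda,0,0))$. These limits are dense in $T_{\ell_3}$ by (F2). The other two sides are treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:key}]
Case (1) is clear and case (3) is Lemma \ref{lem:triangle}. Let $\ell=q+\kappa F$ and let $U'$ be the stabilizer of $\pi(q)$ in $U$. By (F3), a closed $U'$-invariant subset of $T_\ell$ is either $T_\ell$ or a finite set of torsion points. This gives (2). Together with Proposition \ref{prop:key}, it also shows that each proper closed $G$-invariant set is a finite union of sets of the types (1)--(3). Case (4) follows, and $Y$ is an orbit closure because the points in cases (1)--(3) form a null set.
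\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} for $d\ge4$]
The group $U$ acts faithfully on $X$, has rank at least $3$, contains a totally irreducible element, and has finite index in its centralizer in $\operatorname{Aut}(X)$. For such an action, \cite[Theorem 1.5(1)]{LiW} says that every proper closed subset of $X^2$ invariant under the diagonal action is a finite union of finite orbits and translates of invariant $d$-dimensional subtori.

Two nonproportional projections give an equivariant finite covering $\varphi\colon Y\to X^2$. If $A\subset Y$ is proper, closed and invariant, then $\varphi(A)$ is null by (F1), so the quoted theorem applies to it. Hence $\varphi^{-1}(\varphi(A))$ is a finite union of torsion points and translates of subtori $L_\kappa$. The translates are rational by Lemma \ref{lem:cosets}, and every torsion point lies on a rational coset.
\end{proof}

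\section{From measure rigidity to dimension zero}\label{sec:dim}

In this section and the next, $d=3$ and $A$ is a proper closed $U$-invariant subset of $Y$. By Lemma \ref{lem:cosets} we can choose a finite set $\PP$ of at least two pairwise nonproportional projections such that
\[
H=\bigcup_{p\in\PP}\ker p
\]
contains every translate of a subtorus $L_\kappa$ that lies in $A$. A translate that is not contained in $H$ meets $H$ in a finite set, so $H$ has the same property with respect to the proper closed invariant set $A\cup H$. We may therefore assume that $H\subseteq A$. Constants may depend on $A$ and $\PP$ from now on. Every statement remains true after a permutation of the three coordinates.

Let $\pl=\{t\in\R^3:t_1+t_2+t_3=0\}$. Since $\log U$ is a lattice in $\pl$, there is a constant $c_0$ such that for each $t\in\pl$ we can fix $u(t)\in U$ with $|\log u(t)-t|\le c_0$.

\begin{proposition}\label{prop:dim}
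For each $c>0$, the set $A_c=\{y\in A:\|p(y)\|\ge c\text{ for all }p\in\PP\}$ has upper box dimension zero.
\end{proposition}

The proof needs three lemmas. They show that an orbit segment that enters a neighbourhood of $H$ from outside gains almost no entropy while it stays there. In the first two we average over dilations and use an irrational rotation along a set of scales of positive density. Related devices appear in work of Host \cite{Host} and Hochman \cite{Hoch}. For an earlier result on the dimension of invariant sets of reducible actions, see Meiri and Peres \cite{MP}.

\begin{lemma}\label{lem:null}
Let $p\in\PP$ vanish on $\kappa F$, and put $e=(\kappa_1,0,0)$. For $m\geq1$ let $\RR_m$ be the set of $r\in\R$ for which there are $y\in A$ and distinct $x_1,\dots,x_m\in\R$ with
\[
p(y)=(0,r,0)+\OF\qquad\text{and}\qquad y+\pi(x_je)\in A\quad(1\le j\le m).
\]
Then $\RR_m$ is Lebesgue null for some $m$.
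\end{lemma}

\begin{proof}
Suppose not, and let $\eta>0$. There are a finite set $\Xi$ of nontrivial characters of $L_\kappa$ and $\eta'>0$ such that every probability measure $\nu$ on $L_\kappa$ with $\sum_{\xi\in\Xi}|\hat\nu(\xi)|^2<\eta'$ has $\eta$-dense support. Fix $m>|\Xi|/\eta'$. For distinct $x_1,\dots,x_m$, the trigonometric polynomial
\[
\lambda\mapsto\sum_{\xi\in\Xi}\Big|\frac1m\sum_{j=1}^m\xi(\pi(\lambda x_je))\Big|^2
\]
has mean value $|\Xi|/m$ by (F2). So the points $\pi(\lambda x_je)$ are $\eta$-dense in $L_\kappa$ for some $\lambda>0$. By continuity, the $m$-tuples of distinct reals are covered by countably many compact boxes $B$, each having an open interval $I_B\subset(0,\infty)$ such that these points are $2\eta$-dense whenever $(x_j)\in B$ and $\lambda\in I_B$.

For some $B$ there is a compact set $\RR'\subseteq\RR_m$ of positive measure all of whose elements have a witness $(x_j)\in B$. By (F4) there are $u\in U$ with $u_1\in I_B$ and $u_2$ arbitrarily large. By (F2) and the Riemann--Lebesgue lemma, the points $(0,u_2r,0)$ with $r\in\RR'$ are $\eta$-dense in $X$ once $u_2$ is large enough. Applying $u$ to the witnesses, we see that over each of these points $A$ contains a $2\eta$-dense subset of a translate of $L_\kappa$. Now let $\eta\to0$. By compactness, $A$ contains a translate of $L_\kappa$ over every point of $X$, contrary to Lemma \ref{lem:cosets}.
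\end{proof}

\begin{lemma}\label{lem:entry}
Let $p\in\PP$, let $c>0$, and let $\Omega\subset\C^3$ be bounded. Let $E_n$ be the set of $z\in\Omega\cap\pi^{-1}(A)$ such that $p(z)\in\eps+\OF$ for some $\eps\in\R^3$ with
\[
|\eps|\le1,\qquad|\eps_1|\le2^{-n},\qquad|\eps_2|\ge c.
\]
Then $\{z_1:z\in E_n\}$ meets at most $2^{o(n)}$ dyadic squares of side $2^{-n}$.
\end{lemma}

\begin{proof}
Suppose that it meets at least $2^{2hn}$ squares, for some $h>0$ and infinitely many $n$. We work with large $n$ in this sequence. By the pigeonhole principle there is $E_n'\subseteq E_n$, whose first coordinates still meet $2^{hn}$ squares, on which $p(z)-\eps$ is constant, $z_1$ stays in one dyadic square of side $1$, and $z_2$ stays in one square of side $1/n$. Passing to a subsequence, we may assume that $\eps_2\to r$ uniformly on $E'_n$, for some $r\ne0$.

Take $m$ from Lemma \ref{lem:null}, and fix an integer $k$ with $2^{hk/2}\ge4m$. Call a multiple $s\in[0,n-k]$ of $k$ \emph{branching} if some dyadic square of side $2^{-s}$ has at least $2^{hk/2}$ dyadic subsquares of side $2^{-s-k}$ that meet $\{z_1:z\in E_n'\}$. If there are $b$ branching values, then $2^{hn}\le4^{k(b+1)}2^{hn/2}$. So the set $\Sigma_n$ of branching values in $[\sqrt n,n-\sqrt n]$ has at least $hn/(5k)$ elements.

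For $s\in\Sigma_n$ there are $z^1,\dots,z^m\in E'_n$ whose first coordinates have mutual distances between $2^{-s-k}$ and $2^{1-s}$. Let $\eps^1,\dots,\eps^m$ be the corresponding vectors, and put $u^{(s)}=u((s\log2,0,-s\log2))$. The first coordinates of the vectors $u^{(s)}(z^j-z^1)$ are bounded and uniformly separated, and their other coordinates tend to $0$ as $n\to\infty$. Moreover,
\[
u^{(s)}\eps^j=(0,u^{(s)}_2r,0)+o(1),\qquad p\big(u^{(s)}(z^j-z^1)\big)=u^{(s)}(\eps^j-\eps^1)=o(1).
\]
Let $\RR^*$ be the compact set of all limit points of the numbers $u_2^{(s)}r$ with $s\in\Sigma_n$ and $n\to\infty$. Taking limits of the points $\pi(u^{(s)}z^j)\in A$ shows that $\RR^*\subseteq\RR_m$.

Thus $\RR^*$ lies in a finite union $W$ of open intervals of arbitrarily small total length $|W|$. For large $n$ we have $u_2^{(s)}r\in W$ for all $s\in\Sigma_n$. Each unit equals $u^{(s)}$ for boundedly many $s$, so (F4) gives $|\Sigma_n|\le C|W|n+o(n)$ with $C$ independent of $W$. This contradicts $|\Sigma_n|\ge hn/(5k)$.
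\end{proof}

Fix $a\in U$ with $a_1>1$ and $a_2,a_3<1$. Fix $\delta_0\in(0,1/2)$ so small that the following holds for $v$ in $\C^3$ or $\R^3$: if $|v|\le2\delta_0$ and the class of $a^kv$ in $Y$ or $X$ is within $2\delta_0$ of $0$ for $0\le k\le n$, then $|v_1|\le2\delta_0a_1^{-n}$. An \emph{$n$-cell} is a subset of $Y$ whose images under $1,a,\dots,a^n$ all have diameter at most $2\delta_0$. An $n$-cell lies in the image of a product of discs of radii $2\delta_0a_1^{-n}$, $2\delta_0$, $2\delta_0$, and such an image is covered by boundedly many $n$-cells. Put
\[
S_n(p,c)=\{y\in A:\|p(y)\|\ge c,\ \|p(a^ky)\|\le\delta_0\text{ for }0\le k\le n\}.
\]
If $y\in S_n(p,c)$ and $n$ is large, the shortest representative $\eps$ of $p(y)$ has $|\eps_1|\le a_1^{-n}$ and $\max(|\eps_2|,|\eps_3|)\ge c$. So Lemma \ref{lem:entry} shows that for fixed $c>0$,
\begin{equation}\label{eq:cells}
S_n(p,c)\text{ is covered by }e^{o(n)}\text{ $n$-cells.}
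\end{equation}

Let $Z=A/H$ be the compact space obtained by collapsing $H$ to a point, with the metric
\[
d_Z(y,y')=\min\{\|y-y'\|,\ \dist(y,H)+\dist(y',H)\}.
\]
The group $U$ acts on $Z$ by homeomorphisms. For $x\in A$ let
\[
B_n(x,r)=\{y\in A:d_Z(a^kx,a^ky)\le r\text{ for }0\le k\le n\}.
\]

\begin{lemma}\label{lem:bowen}
For each $\eta>0$ there is $r>0$ with the following property. For each $c>0$ there is $C$ such that, for all $x\in A$ and $n\geq 0$, the set $B_n(x,r)\cap A_c$ is covered by $Ce^{\eta n}$ $n$-cells.
\end{lemma}

\begin{proof}
Put $\eta'=\eta/(2|\PP|)$ and $c_1=\delta_0\min_ia_i$. By \eqref{eq:cells} we can choose $n_0$ so that $S_n(p,c_1)$ is covered by $e^{\eta'n}$ $n$-cells for all $n\ge n_0$ and $p\in\PP$. Enlarging $n_0$, we may also assume that there are only $O(e^{\eta'n})$ families of disjoint integer intervals of length at least $n_0$ in $[0,n+n_0]$. Choose $r\le\delta_0$ so that whenever $\dist(y,H)\le r$, some $p\in\PP$ satisfies $\|p(a^ky)\|\le\delta_0$ for $0\le k\le n_0$.

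Let $y\in B_n(x,r)\cap A_c$. A \emph{$p$-visit} of $y$ is a maximal integer interval $[k,k']\subseteq[0,n+n_0]$ of times $j$ with $\|p(a^jy)\|\le\delta_0$, provided that $k'-k\ge n_0$. For such a visit, $a^ky\in S_{k'-k}(p,c_1)$ if $k>0$, and $y\in S_{k'}(p,c)$ if $k=0$. For each $p$ we record the $p$-visits of $y$, and for each visit we record a $(k'-k)$-cell that contains $a^ky$, taken from a fixed minimal cover of the relevant set. The $p$-visits are disjoint for fixed $p$, so there are $O_c(e^{2|\PP|\eta'n})$ possible records.

Suppose that $y$ and $y'$ have the same record, and let $0\le j\le n$. If $j$ lies in a visit, then $\|a^jy-a^jy'\|\le2\delta_0$. If not, then $a^jy$ and $a^jy'$ are at distance more than $r$ from $H$, so both are within $r$ of $a^jx$ in $Y$. Hence the points with a given record form an $n$-cell.
\end{proof}

We need two results from ergodic theory. The first is due to Misiurewicz \cite{Mis}. A homeomorphism of a compact metric space is \emph{asymptotically $h$-expansive} if the topological entropy of the set of points whose forward orbit stays within $r$ of that of $x$ tends to $0$ with $r$, uniformly in $x$. For such a map, entropy is upper semicontinuous on the invariant probability measures.

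The second is \cite[Theorem 1.3]{EL}, which concerns actions without virtually cyclic factors. It applies to $Y$, because $U$ acts faithfully on every nonzero invariant subgroup of $J$. We state what it gives here, for every $d\ge3$. We have replaced the closed subgroups in \cite{EL} by their identity components, which does not change the entropy of the quotients.

\begin{theorem}[Einsiedler and Lindenstrauss]\label{thm:EL}
Let $\mu$ be an ergodic $U$-invariant probability measure on $Y$. There is a finite index subgroup $U'\le U$ such that $\mu$ is an average of finitely many ergodic $U'$-invariant probability measures $\nu$ with the following property: $\nu$ is invariant under translation by a $U'$-invariant subtorus $L$, and every element of $U'$ has zero entropy for the image of $\nu$ on $Y/L$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:dim}]
We first check that $a$ is asymptotically $h$-expansive on $Z$. Let $\eta$ and $r$ be as in Lemma \ref{lem:bowen}. Given $r'>0$, choose $c'>0$ so that $A\setminus A_{c'}$ lies within $r'/2$ of $H$. Sort the points $y\in B_n(x,r)$ by the first time $k\le n$, if there is one, at which $a^ky\in A_{c'}$. Apply Lemma \ref{lem:bowen} to $B_{n-k}(a^kx,r)\cap A_{c'}$, and cut each of the resulting cells into $O_{r'}(1)$ pieces. This covers $B_n(x,r)$ by $O_{r'}((n+1)e^{\eta n})$ sets whose images under $1,a,\dots,a^n$ have $d_Z$-diameter at most $r'$. So the image of $\bigcap_nB_n(x,r)$ in $Z$ has entropy at most $\eta$, as required.

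It follows that the measures of maximal entropy for $a$ on $Z$ form a nonempty compact convex set. This set is preserved by the abelian group $U$, so it contains a $U$-invariant measure. Suppose that its entropy is positive. Discarding the atom at the collapsed point and taking an ergodic component, we obtain an ergodic $U$-invariant probability measure $\mu$ on $A$ with $\mu(H)=0$ and $h_\mu(a)>0$. One of the measures $\nu$ in Theorem \ref{thm:EL} then has $L\ne0$. By (F1) its support is a union of translates of some $L_\kappa$. These lie in $A$, and hence in $H$, which contradicts $\mu(H)=0$.

Thus $a$ has zero topological entropy on $Z$, and for each $r>0$ the set $A$ is covered by $e^{o(n)}$ sets $B_n(x,r)$. By Lemma \ref{lem:bowen}, $A_c$ is covered by $e^{o(n)}$ $n$-cells. So the first coordinates of the points in any bounded part of $\pi^{-1}(A_c)$ form a set of upper box dimension zero. By symmetry the same holds for the other two coordinates.
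\end{proof}

\section{Baker's theorem and sextic fields}\label{sec:baker}

We now describe an orbit in $A$ by a picture in the plane $\pl$. For $t\in\pl$ and $v\in\R^3$ put
\[
|v|_t=\max_ie^{t_i}|v_i|.
\]
Then $|v|_t\le e^{|t-t'|}|v|_{t'}$, and $|v|_t$ agrees with $|u(t)v|$ up to a factor $e^{c_0}$. Lengths in $\pl$ are measured with the norm $|\cdot|$.

In this section we only use lines of the form $\ell=\{q\in K:p(q)=\theta\}$ with $p\in\PP$ and $\theta\in\OF$. Two of them are parallel when they have the same $p$. Given $z\in\pi^{-1}(A)$, the \emph{error} of $\ell$ is $\eps^\ell=p(z)-\theta\in\R^3$. All errors are nonzero when $\pi(z)\notin H$.

Let $\ell,\ell',\ell''$ be lines with $\ell'$ and $\ell''$ not parallel. Their projections satisfy $p=\alpha'p'+\alpha''p''$, where $\alpha',\alpha''$ belong to a finite subset of $F$. So there are an integer $M\ge1$ and a constant $C_0\ge1$ such that always $|\alpha'|,|\alpha''|\le C_0$ and
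\begin{equation}\label{eq:omega}
\omega(\ell;\ell',\ell''):=\eps^\ell-\alpha'\eps^{\ell'}-\alpha''\eps^{\ell''}\in M^{-1}\OF .
\end{equation}
If $0\ne\omega\in M^{-1}\OF$ and $I\subset\pl$ is a segment of length $|I|$ on which one coordinate is constant, then
\begin{equation}\label{eq:norm}
\prod_{i=1}^3\max_{t\in I}e^{t_i}|\omega_i|=e^{|I|}\,|\omega_1\omega_2\omega_3|\ge M^{-3}e^{|I|}.
\end{equation}
In particular $|\omega|_t\ge1/M$ for all $t$. We fix $\rho=1/(4M)$ and $\delta=\rho/(4C_0)$.

\begin{definition}
Let $z\in\pi^{-1}(A)$. A line $\ell$ \emph{captures} $t\in\pl$ if $|\eps^\ell|_t<\delta$, and $t$ is \emph{free} if no line captures it. An \emph{edge of type $i$} of $\ell$ is a closed segment in $\pl$, possibly unbounded, on which $|\eps^\ell|_t=e^{t_i}|\eps_i^\ell|=\rho$.
\end{definition}

The coordinate $t_i$ is constant on an edge of type $i$. If $t$ is free, then $u(t)\pi(z)\in A_c$ for $c=\delta e^{-c_0}$. Replacing $z$ by $uz+\lambda$, with $u\in U$ and $\lambda\in\Lambda$, permutes the lines and translates the whole picture by $-\log u$.

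\begin{lemma}\label{lem:disjoint}
A point $t$ on an edge of $\ell$ is captured by at most one line, and that line is not parallel to $\ell$.
\end{lemma}

\begin{proof}
The errors of distinct parallel lines differ by a nonzero element of $\OF$, so they cannot both have $|\cdot|_t\le\rho$. The line $\ell$ does not capture $t$. If nonparallel lines $\ell',\ell''$ both captured $t$, then $\omega=\omega(\ell;\ell',\ell'')$ would satisfy $\rho/2\le|\omega|_t\le3\rho/2<1/M$, which is impossible.
\end{proof}

Thus the complement of the free points in an edge is a disjoint union of relatively open intervals, one for each line that captures a point of the edge. We call these intervals the \emph{stays} of the edge. If the edge has type $i$, the \emph{depth} $D\in(\log4C_0,\infty]$ of the stay captured by $\ell'$ is defined by $e^{t_i}|\eps_i^{\ell'}|=\rho e^{-D}$ for $t$ on the edge.

\begin{lemma}\label{lem:depth}
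There is $C_1>0$ such that if $z$ has a stay of length at least $R$ and finite depth $D$, then $z$ has an edge of length $R+D$ all of whose stays have length at most $D+C_1$.
\end{lemma}

\begin{proof}
Suppose that the stay lies on an edge of type $1$ of $\ell$, is captured by $\ell'$, and contains the points $(\tau,s,-\tau-s)$ with $s_0<s<s_0+R$. Let
\[
I'=\{(\tau+D,\ s,\ -\tau-D-s):s_0-D\le s\le s_0+R\}.
\]
On $I'$ the coordinates $t_2$ and $t_3$ do not exceed their suprema on the stay. So $I'$ is an edge of $\ell'$, and on it we have $e^{t_1}|\eps^\ell_1|=\rho e^D$ and $e^{t_k}|\eps_k^\ell|\le\rho$ for $k=2,3$. Consider a stay of $I'$ of length $R'$, captured by $\ell''$, and put $\omega=\omega(\ell;\ell',\ell'')$. On this stay $|\omega-\eps^\ell|_t\le2C_0\rho$. Since $e^D>4C_0$, we have $\omega\ne0$, and \eqref{eq:norm} gives $M^{-3}e^{R'}\le2\rho e^D(3C_0\rho)^2$.
\end{proof}

Let $N(R)-1$ be the largest number of free points at mutual distances at least $1$ on an edge of length at most $R$, the maximum being taken over all $z\in\pi^{-1}(A)$. The free points of such an edge are covered by $N(R)-1$ intervals of length $2$. This gives the first two of the following statements for $R'\le R$, and the third follows from the first and Lemma \ref{lem:depth}.
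\begin{itemize}
\item[(N1)] An edge of length $R'$ has at most $N(R)$ stays longer than $1$. It has a stay of length at least $R'/N(R)-2$, if this number is positive.
\item[(N2)] An edge of length $R'$ can be cut into at most $2N(R)$ segments, each of which has length at most $2$ or has its interior in a stay.
\item[(N3)] A stay of length at least $R'$ has depth at least $R'/N(R)-C_1-2$.
\end{itemize}

To bound $N(R)$ we use linear forms in logarithms, as is done in the effective versions of the theorems of Furstenberg and Berend \cite{BLMV,Wang}. Fix a basis $v,w$ of $U$. Baker's theorem, in the form given by Matveev \cite{Mat}, provides a constant $C$ such that
\[
|\sigma_i(\gamma v^kw^l)-1|\ge\exp\big(-C(1+\operatorname{ht}\gamma)\log B\big)
\]
whenever $\gamma\in F\setminus\{0\}$, $B\ge\max(2,|k|,|l|)$ and $\gamma v^kw^l\ne1$. Here $\operatorname{ht}$ is the absolute logarithmic height.

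\begin{lemma}\label{lem:baker}
There is $C_2$ with the following property. Let $\omega,\omega^*$ be distinct nonzero elements of $M^{-1}\OF$, and let $h\ge1$ and $R\ge2$. Suppose that $|\omega|_t\le e^h$ and $|\omega^*|_{t^*}\le e^h$ for some $t,t^*\in\pl$ with $|t-t^*|\le R$. Then $|\omega_i/\omega_i^*-1|\ge\exp(-C_2h\log R)$ for each $i$.
\end{lemma}

\begin{proof}
The numbers $u(t)\omega$ and $u(t^*)\omega^*$ lie in $M^{-1}\OF$ and have conjugates bounded by $e^{h+c_0}$. So their quotient $\gamma$ has height $O(h)$. We have $\omega/\omega^*=\gamma\,u(t^*)/u(t)$, and the unit $u(t^*)/u(t)$ has exponents $O(R)$.
\end{proof}

\begin{lemma}\label{lem:count}
For all large $R$ we have $N(R)\le\exp((\log R)^{1/4})$.
\end{lemma}

\begin{proof}
Let $I$ be an edge of type $1$ of $\ell$, of length at most $R$, and write $\eps=\eps^\ell$. Put
\[
\Theta=\{u(t)_1\eps_1:t\in I\text{ is free}\}.
\]
Any $1$-separated set of free points of $I$ has $O(|\Theta|)$ elements. The elements of $\Theta$ have absolute value comparable to $\rho$. By Lemma \ref{lem:baker}, applied to the numbers $u(t)^{-1}$, they are at least $R^{-C}$ apart for a constant $C$. On the other hand, for free $t$ the vector $u(t)\eps$ is a bounded representative of a point of $p(A_c)$, where $c=\delta e^{-c_0}$. By Proposition \ref{prop:dim}, $\Theta$ lies in a fixed set of upper box dimension zero. Hence $N(R)=R^{o(1)}$.

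We improve this estimate by applying it at the scale $S=(\log R)^2$. For large $R$ we have $N(S)\le S^{1/10}$, and we may assume that $|I|\ge2S$. Let $t\in I$ be free, and take a subsegment of $I$ of length $S$ with endpoint $t$. By (N1) and (N3), it has a stay of depth at least $S^{3/4}$. Let $\ell'$ be the line that captures this stay, and let $t'$ be the endpoint of the stay nearer to $t$. Then $|\eps^{\ell'}|_{t'}=\delta$. The maximum is not attained in the first coordinate, so we may suppose that it is attained in the second. With $b=\log(\rho/\delta)$, the segment
\[
I'=\{t'+(s,b,-b-s):0\le s\le S^{3/4}\}
\]
is then an edge of type $2$ of $\ell'$.

Cut $I'$ as in (N2), at points $t^1,\dots,t^{n+1}$ listed in order of increasing $s$, where $n\le2N(S)$. For $1\le k\le n$ there is $\omega^k\in M^{-1}\OF$ such that $\eps-\omega^k$ is $O(1)$ in both norms $|\cdot|_{t^k}$ and $|\cdot|_{t^{k+1}}$. Indeed, if the interior of $[t^k,t^{k+1}]$ is captured by $\ell''$, we take $\omega^k=\omega(\ell;\ell',\ell'')$. If the segment has length at most $2$, we take $u(t^k)\omega^k$ to be a point of $\OF$ nearest to $u(t^k)\eps$. We also put $\omega^0=0$ and note that $|\eps|_{t^1}\le\rho e^b$.

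It follows that the elements $u(t^k)(\omega^k-\omega^{k-1})$ of $M^{-1}\OF$ are bounded, so they belong to a fixed finite set. Since $|t-t^k|=O(S)$, the units $u(t)/u(t^k)$ belong to a set of $O(S^2)$ elements that depends only on $S$. Therefore
\[
u(t)\omega^n=\sum_{k=1}^n\frac{u(t)}{u(t^k)}\,u(t^k)(\omega^k-\omega^{k-1})
\]
belongs to a set $\Psi\subset F$ that depends only on $S$ and satisfies $\log|\Psi|=O(N(S)\log S)$. The first coordinate of $t^{n+1}$ is $t_1+S^{3/4}$, so
\[
|u(t)_1\eps_1-(u(t)\omega^n)_1|=O\big(\exp(-(\log R)^{3/2})\big).
\]
For large $R$ this is less than half the separation $R^{-C}$ of $\Theta$. Hence $|\Theta|\le|\Psi|$, and we conclude that $\log N(R)=O((\log R)^{1/5}\log\log R)$.
\end{proof}

The improved bound lets us show that, away from the ends of a long edge, all the free points are close together.

\begin{proposition}\label{prop:edge}
For all large $R$, no edge of length $R$ is divided by two free points into three segments of length at least $\sqrt R$.
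\end{proposition}

\begin{proof}
Suppose that $I$ is such an edge, say of type $1$ of $\ell$. Put
\[
N=N(R),\qquad Q=\exp((\log R)^{1/3}),\qquad k_0=\lceil\log_2N\rceil,
\]
and let $g_k$ be the number of stays of $I$ longer than $Q^k$. By Lemma \ref{lem:count}, both $N$ and $Q^{k_0}$ are $R^{o(1)}$. So (N1), applied to $I$ and to the three segments, gives $g_0\le N$ and $g_{k_0}\ge3$. We obtain a contradiction by proving that
\begin{equation}\label{eq:halve}
g_{k+1}-2\le\tfrac12(g_k-2)\qquad(0\le k<k_0).
\end{equation}

List the stays longer than $Q^k$ in their order along $I$. Call two consecutive members of the list a \emph{good pair} if both are longer than $Q^{k+1}$. There are at least $g_k-1-2(g_k-g_{k+1})$ good pairs, so \eqref{eq:halve} follows if there is at most one. By (N1) and (N3), the gap between the stays of a good pair has length at most $h$, and both stays have depth at least $D$, where
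\[
h=N(Q^k+2),\qquad D=Q^{k+1}/N-C_1-2.
\]
By Lemma \ref{lem:count}, $D/(h\log R)\to\infty$ as $R\to\infty$, uniformly in $k$.

Let $\ell',\ell''$ capture the stays of a good pair, and let $t$ be a point in the gap. The errors of both lines have $|\cdot|_t\le\delta e^h$, and their first coordinates have absolute value at most $\rho e^{-D-t_1}$. If the lines were parallel, the difference of their errors would be a nonzero element of $\OF$ whose norm has absolute value at most $e^{2h-D}<1$. So they are not parallel, and $\omega=\omega(\ell;\ell',\ell'')$ satisfies
\[
|\omega|_t\le e^h,\qquad|\omega_1/\eps_1^\ell-1|\le2C_0e^{-D}.
\]
In particular $\omega\neq0$. A second good pair would give $t^*$ and $\omega^*$ with the same properties, and $Q^{k+1}\le|t-t^*|\le R$. If $\omega=\omega^*$, then \eqref{eq:norm} on the segment $[t,t^*]$ gives $Q^{k+1}\le3h+3\log M$, which is false for large $R$. If $\omega\ne\omega^*$, then $|\omega_1/\omega_1^*-1|=O(e^{-D})$ contradicts Lemma \ref{lem:baker}.
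\end{proof}

Let $\Delta$ be the set of points $\pi(z)\in A\setminus H$ for which there are pairwise nonparallel lines $\ell_1,\ell_2,\ell_3$ such that $\eps^{\ell_i}$ lies on the $i$th coordinate axis for each $i$. This set is $U$-invariant, and it consists of triangular points. To see the latter, let $q_i$ be the intersection of the two lines other than $\ell_i$. Their errors have vanishing $i$th coordinate, so $z_i=\sigma_i(q_i)$. Also $q_i\notin\ell_i$, because $\eps_i^{\ell_i}\ne0$.

\begin{lemma}\label{lem:full}
If $\pi(z)\in A\setminus H$ and $z$ has an edge that is unbounded in both directions, then $\pi(z)\in\Delta$ and the edge contains a free point.
\end{lemma}

\begin{proof}
Suppose that the edge has type $1$ and belongs to $\ell_1$. Then $\eps^{\ell_1}$ lies on the first axis. By Proposition \ref{prop:edge} the free points of the edge form a bounded set, so each end lies in an unbounded stay. Such a stay has infinite depth, by (N3) and Lemma \ref{lem:count}. Hence the line $\ell_2$ that captures the end $t_3\to+\infty$ has its error on the second axis, and the line $\ell_3$ that captures the end $t_2\to+\infty$ has its error on the third axis. The errors are nonzero, so $\ell_2\ne\ell_3$, and there is a free point between the two stays. The vector $\eps^{\ell_2}-\eps^{\ell_3}$ is nonzero and has a zero coordinate, so it is not in $\OF$. Thus $\ell_2$ and $\ell_3$ are not parallel, and neither is parallel to $\ell_1$ by Lemma \ref{lem:disjoint}.
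\end{proof}

\begin{lemma}\label{lem:isolated}
Every point of $\Delta$ is isolated in $A$.
\end{lemma}

\begin{proof}
Let $\pi(z^0)\in\Delta$, with lines $\ell_1,\ell_2,\ell_3$ and corresponding projections $p^1,p^2,p^3$. Implied constants may depend on $z^0$. Let $(0,0,r)$ be the error of $\ell_3$ at $z^0$. The element $\omega^*=\omega(\ell_3;\ell_1,\ell_2)$ satisfies $\omega_3^*=r\ne0$.

Suppose that $z=z^0+w\in\pi^{-1}(A)$, where $|w|=e^{-T}$ and $T$ is large. By symmetry we may assume that $|w_1|=e^{-T}$. Since $p^2$ and $p^3$ are independent, we may also assume that $|p^2(w)_1|$ is comparable to $e^{-T}$. From now on errors are taken at $z$. Define $\tau=T+O(1)$ by $e^\tau|\eps_1^{\ell_2}|=\rho$. The points
\[
t(s)=(\tau,-\tau-s,s),\qquad0\le s\le T/2,
\]
form an edge of $\ell_2$, and on this edge $|\eps^{\ell_3}-(0,0,r)|_{t(s)}=|p^3(w)|_{t(s)}=O(1)$.

Suppose that a line $\ell'$ captures $t(s)$ for $s_1\le s\le s_2$, where $s_1\ge\sqrt T$. By \eqref{eq:omega}, the element $\omega=\omega(\ell_3;\ell_2,\ell')$ satisfies $|\omega-(0,0,r)|_{t(s)}=O(1)$ for these $s$. Thus
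\[
|\omega_1|=O(e^{-T}),\qquad|\omega_3/\omega^*_3-1|=O(e^{-s_2}),\qquad|\omega|_{t(s_1)}=O(e^{s_1}).
\]
For large $T$ the first estimate shows that $\omega\ne\omega^*$, and the second that $\omega\ne0$. Lemma \ref{lem:baker}, with $t=t(s_1)$ and $t^*=0$, now gives $s_2=O(s_1\log T)$.

Consequently each of the ranges $T^{0.6}\le s\le T^{0.7}$ and $T^{0.8}\le s\le T^{0.9}$ contains a free point. For large $T$ this contradicts Proposition \ref{prop:edge}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} for $d=3$]
We begin with a compactness argument. Suppose that for each $n$ the point $z^n\in\pi^{-1}(A)$ has an edge of length $2n$ whose midpoint $t^n$ is free. We claim that infinitely many of the $\pi(z^n)$ lie in a single $U$-orbit in $\Delta$. After multiplying by units and translating by $\Lambda$, we may assume that $z^n$ and $t^n$ are bounded. Then only finitely many lines can own these edges. Along a subsequence the line and the type are constant, $z^n\to z$ and $t^n\to t$. For $z$, the point $t$ is free and lies on an edge that is unbounded in both directions. In particular $\pi(z)\notin H$, so $\pi(z)\in\Delta$ by Lemma \ref{lem:full}. By Lemma \ref{lem:isolated}, $\pi(z^n)=\pi(z)$ for all large $n$ in the subsequence, and the claim follows.

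Every point of $\Delta$ has an edge that is unbounded in both directions, and this edge has a free point by Lemma \ref{lem:full}. So the claim shows that $\Delta$ consists of finitely many $U$-orbits. It also shows that there is $R_1$ such that, whenever $\pi(z)$ lies in
\[
A'=A\setminus(H\cup\Delta),
\]
every free point of an edge is within $R_1$ of an endpoint. It remains to prove that the invariant set $A'$ is finite, since its points are then torsion points and lie on rational cosets.

Let $\pi(z)\in A'$. An edge of length $R>2R_1$ has a stay of length at least $R-2R_1$. By Lemma \ref{lem:depth}, it follows that every stay longer than $2R_1+C_1$ has infinite depth. Suppose that $z$ has an edge longer than $R_2=4R_1+C_1$, say of type $1$. This edge has a stay of infinite depth, so $\eps_1^{\ell'}=0$ for some line $\ell'$. Since $\eps^{\ell'}\ne0$, we may suppose that $\eps_2^{\ell'}\neq0$. Then $\ell'$ has an unbounded edge of type $2$ along which $t_1\to+\infty$. This edge has an unbounded stay, captured by some $\ell''$. We have $\eps_1^{\ell''}=0$ because $t_1\to+\infty$, and $\eps_2^{\ell''}=0$ because the depth is infinite. So $\ell''$ has an edge of type $3$ that is unbounded in both directions. Lemma \ref{lem:full} gives $\pi(z)\in\Delta$, a contradiction.

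Thus no edge of $z$ is longer than $R_2$. A line with $0<|\eps^\ell|\le\rho e^{-R_2}$ would have an edge of length $3R_2$. Hence $\|p(y)\|\ge\rho e^{-R_2}$ for all $y\in A'$ and $p\in\PP$. By (F3), each of the invariant sets $p(A')$ is finite. Two members of $\PP$ define a finite covering $Y\to X^2$, so $A'$ is finite.
\end{proof}

\begin{remark}
A Cartan action of $\Z^2$ on $\T^3$ comes, up to finite index and isogeny, from the units of a totally real cubic field \cite[Section 2]{LiW}, and every such field has a CM extension. So Proposition \ref{prop:key} describes the closed invariant sets for the diagonal action on $\T^3\times\T^3$ of any such Cartan action. The rank $2$ Cartan actions that come from fields with complex places do not arise in our problem, and we make no claim about them.
\end{remark}

\section{Primitive ideals and equilibrium states}\label{sec:prim}

Now let $K$ be any number field of unit rank at least $2$, and keep the notation $G=\uk$ and $Y=\hat J$. Nontorsion points of $Y$ have trivial isotropy, and every closed invariant set is a finite union of orbit closures. The second statement is \cite[Theorem 4.3]{LaW} if $K$ is not CM, and Theorem \ref{thm:main} if it is.

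As in \cite[Section 5]{LaW}, we use Williams' theorem \cite[Theorem 5.3]{Wil}. For $(y,\chi)\in Y\times\hat G$, evaluation at $y$ and the restriction of $\chi$ to the isotropy group $G_y$ induce an irreducible representation of $C(Y)\rtimes G$. Taking its kernel defines a quotient map of $Y\times\hat G$ onto the primitive ideal space. Two pairs have the same image exactly when the points have the same orbit closure and the characters agree on the isotropy group.

For a finite orbit $O$ with isotropy group $G_O$, and for $\chi\in\hat G_O$, we obtain a primitive ideal $P_{O,\chi}$ of finite codimension. For an infinite orbit closure $\Omega$ we obtain the single primitive ideal
\[
P_\Omega=C_0(Y\setminus\Omega)\rtimes G.
\]
Let $\mathcal Z_\Omega$ be the set of all $P_{\Omega'}$ with $\Omega'\subseteq\Omega$ and all $P_{O,\chi}$ with $O\subseteq\Omega$.

\begin{theorem}\label{thm:prim}
Let $K$ be a number field of unit rank at least $2$ and let $J$ be a nonzero ideal of $\ok$. The primitive ideals of $C^*(J\rtimes\uk)$ are, without repetition,
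\begin{enumerate}
\item the ideals $P_{O,\chi}$;
\item if $K$ is CM, one ideal $P_\Omega$ for each $(\Lambda\rtimes G)$-orbit of lines in $K$;
\item if $K$ is a sextic CM field, one ideal $P_\Omega$ for each $(\Lambda\rtimes G)$-orbit of triangles in $K$;
\item the zero ideal $P_Y$.
\end{enumerate}
The closed subsets of the primitive ideal space are the finite unions of sets $\mathcal Z_\Omega$ and sets $\{P_{O,\chi}:\chi\in E\}$, where $O$ is a finite orbit and $E\subseteq\hat G_O$ is closed.
\end{theorem}

\begin{proof}
The list follows from the classification of orbit closures. For the labels, note that $GT_\ell=GT_{\ell'}$ exactly when $\ell'=g\ell+\lambda$ for some $g\in G$ and $\lambda\in\Lambda$. Likewise, the orbit of a triangular point is the set of isolated points of its closure, and a triangular point determines its triangle up to translation by $\Lambda$.

The sets named in the last assertion have closed preimages in $Y\times\hat G$. Conversely, let $W\subseteq Y\times\hat G$ be the preimage of a closed set. Its projection to $Y$ is closed and invariant, so it is a finite union of orbit closures. If $\Omega=\overline{Gy}$ is an infinite one among them, then $y$ has trivial isotropy, so $W$ contains $Gy\times\hat G$ and hence $\Omega\times\hat G$. The rest of $W$ lies over finitely many finite orbits $O$, and over each of them $W$ is given by a closed subset of $\hat G_O$.
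\end{proof}

\begin{corollary}
Let $K$ have unit rank at least $2$. The longest strictly increasing chain of primitive ideals of $C^*(J\rtimes\uk)$ has two terms if $K$ is not CM, three if $K$ is CM of degree at least $8$, and four if $K$ is a sextic CM field. The algebra has an infinite-dimensional irreducible representation whose image contains the compact operators if and only if $K$ is a sextic CM field.
\end{corollary}

\begin{proof}
The ideals $P_{O,\chi}$ are maximal, and the closure of $\{P_\Omega\}$ is $\mathcal Z_\Omega$. There is no strict inclusion between orbit closures of the same type, and each orbit closure contains one of every earlier type in the list that occurs for $K$. This gives the lengths of the chains.

If $y$ is triangular, then $Gy$ is open and discrete in its closure. So the image of the irreducible representation on $\ell^2(Gy)$ contains $c_0(Gy)\rtimes G$, which is the algebra of compact operators. Conversely, the kernel of a representation as in the statement is some $P_\Omega$, and $\{P_\Omega\}$ is open in its closure. This is impossible if $\Omega$ is $Y$ or $GT_\ell$, because torsion points are dense in these sets.
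\end{proof}

We finish with the equilibrium states. By \cite[Theorem 7.3]{CDL} and \cite[Theorem 2.2]{LaW}, an extremal KMS$_\beta$ state of $\mathfrak T[\ok]$ with $\beta>2$ is given by an ideal class, with representative $J$, and an extremal trace $\tau_{(\mu,\chi)}$ of $C^*(J\rtimes\uk)$. Here $\mu$ is an ergodic invariant probability measure on $Y$ and $\chi$ is a character of its almost sure isotropy group. By the \emph{kernel} of a trace we mean the kernel of its GNS representation.

For a CM field, call a measure \emph{algebraic} if it is the average of the finitely many $G$-translates of Haar measure on a torsion point, on a rational coset, or on $Y$. There are countably many algebraic measures, and they are ergodic by (F1). The \emph{generalized Furstenberg conjecture for $F$} is the assertion that Haar measure is the only ergodic $\OF^*$-invariant probability measure on $\widehat{\OF}$ with infinite support. The following theorem sharpens the CM case of \cite[Theorem 4.11]{LaW}. Its first part rests on Theorem \ref{thm:main}, while its second part is a direct consequence of Theorem \ref{thm:EL}.

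\begin{theorem}\label{thm:kms}
Let $K$ be a CM field of degree at least $6$ and let $J$ be a nonzero ideal of $\ok$.
\begin{enumerate}
\item Every ergodic $G$-invariant probability measure on $Y$ has the same support as an algebraic measure. The kernels of the extremal traces of $C^*(J\rtimes\uk)$ are exactly the primitive ideals that are not labelled by triangles.
\item All ergodic $G$-invariant probability measures on $Y$ are algebraic if and only if the generalized Furstenberg conjecture holds for $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The support $\Omega$ of an ergodic measure $\mu$ is an orbit closure. An isolated point of $\Omega$ is an atom, so its orbit is finite. This excludes case (3) of Theorem \ref{thm:main}. If $\Omega$ is infinite, then $\mu$ has no atoms and the isotropy is almost surely trivial. The trace is then the composition of $\mu$ with the canonical conditional expectation, which is faithful on $C(\Omega)\rtimes G$, so its kernel is $P_\Omega$. The algebraic measures realize $\Omega=Y$ and every $\Omega=GT_\ell$. Over a finite orbit $O$, the extremal traces are the normalized traces of the finite-dimensional representations with kernels $P_{O,\chi}$.

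(2) By \cite[Proposition 3.6]{LaW}, the conjecture for $F$ is equivalent to the same assertion for $X$. It is also unchanged when $\OF^*$ is replaced by a finite index subgroup $U'$. Indeed, Haar measure is $U'$-ergodic, so a $U'$-ergodic measure is Haar measure if and only if its average over $\OF^*/U'$ is.

Assume the conjecture, and let $\mu$ be $G$-ergodic. Then $\mu$ is the $G$-average of a $U$-ergodic measure, and hence of a measure $\nu$ as in Theorem \ref{thm:EL}, with subtorus $L$. If $L=Y$, then $\mu$ is Haar measure. Otherwise, for each projection $p$ that vanishes on $L$, the ergodic measure $p_*\nu$ has zero entropy, so it is supported on finitely many torsion points. If $L=0$, two such projections show that $\nu$ has finite support. If $L=L_\kappa$, then $\nu$ is a combination of Haar measures on finitely many rational cosets. In both cases $\mu$ is algebraic.

If the conjecture fails, there is a nonatomic $U$-invariant probability measure $\nu$ on $X$ that is singular with respect to Haar measure. Lift it along a projection $p$ to the measure on $Y$ that is invariant under translation by $\ker p$, and let $\mu$ be the $G$-average of the lift. Then $\nu\ll p_*\mu$. If all ergodic measures were algebraic, $\mu$ would be a countable convex combination of them, and $p_*\mu$ would be the sum of an atomic measure and a multiple of Haar measure. This contradicts the choice of $\nu$.
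\end{proof}

\end{document}
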